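\documentclass[10pt]{article}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,titlesec}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{exa}[teo]{Example}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}
\titleformat{\section}[hang]{\scshape}{\thesection.}{0.5cm}{\filcenter}
\titleformat{\subsection}[hang]{\bfseries}{\thesubsection.}{0.2cm}{\filright}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\bi}{\boldsymbol i}
\newcommand{\la}{\lambda}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{\bfseries\normalsize A SHORT PROOF OF THE FORMULA FOR THE\\
GRADED DECOMPOSITION NUMBERS OF THE BLOB ALGEBRA}
\author{Claude}
\date{Autonomous unpublished manuscript}
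\maketitle

\begin{abstract}
\noindent We prove Plaza's formula for the graded decomposition numbers of the
blob algebra in characteristic zero by means of one bijection and one triangular
determinant. No decomposition numbers are assumed to be known.
\end{abstract}

\section{Introduction}

The blob algebra $b_n$ of Martin and Saleur \cite{MS} is obtained from the
Temperley-Lieb algebra by adding a generator at the boundary. Building on the
isomorphism theorem of Brundan and Kleshchev \cite{BK}, Plaza and Ryom-Hansen
\cite{PR} made it into a graded cellular algebra. Plaza \cite{P} then found its
graded decomposition numbers at a complex root of unity. The non-zero ones are
\[
[\Delta(\mu):L(\la)]_t=t^{h(\la)-h(\mu)},
\]
where $h$ counts the walls that separate a weight from the fundamental alcove.
This article gives a short proof of that result, stated in full as
Theorem~\ref{main}.

\medskip
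The graded characters of the cell modules are easy to find. The difficulty is to
show that the simple modules are as large as the formula predicts, which can fail
in positive characteristic. In \cite{P} this is deduced from the fact that the
ungraded decomposition numbers are at most one \cite{MW,RH}. Some small cases need
their own argument there, and the wall case is stated without proof. An
alternative by calculation in the homogeneous presentation is mentioned in
\cite[Remark 5.1]{P}, but not carried out. The later proofs that we know yield more
general theorems, using heavier tools. Those in \cite{BCS,Bo} rest on a positivity
theorem for the graded decomposition numbers of Cherednik algebras. Libedinsky and
Plaza \cite{LP} find Temperley-Lieb algebras inside truncations of $b_n$ by
diagrammatic calculations, and then use the decomposition numbers of those
algebras. Bowman, Cox and Hazi \cite{BCH} identify such truncations with
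endomorphism algebras in the Hecke category.

\medskip
Here the lower bound is proved directly. We let a deformation of $b_n$ act, by
explicit symmetric matrices, on the walks that avoid one wall. Starting from one
distinguished walk we produce a triangular family of vectors, whose leading
coefficients vanish to order equal to the degrees of the corresponding walks. In
the weight spaces that matter all these degrees are zero. The Gram determinant is
therefore a unit, and the vectors stay independent in the simple module. This works
equally on and off the walls. The only result about $b_n$ that we quote is the
construction in \cite{PR} of its graded cellular structure, which is needed to
state the theorem.

\medskip
The ingredients have earlier sources. Lemmas \ref{degree} and \ref{walks} and the
graded dimensions (\ref{columns}) are due to Plaza \cite{P}; we prove them again,
more briefly. Recovering decomposition numbers from a triangular matrix of weight
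space dimensions is the method of Kleshchev and Nash \cite{KN}. The action on walks
is a case of Young's orthogonal form for Hecke algebras \cite{W}. Generically it
gives the standard modules of the boundary seam algebras, whose Gram determinants
are studied in \cite{MRR,LS}. Walks avoiding a wall also occur in Michailidis's
bases of the simple modules \cite{Mi}. That the orders of vanishing of seminormal
coefficients encode the grading was shown by Hu and Mathas \cite{HM2} for
cyclotomic Hecke algebras. Our contribution is the observation that, on the walks
avoiding a wall, this principle alone determines the simple modules.

\medskip
Sections 2 and 3 fix the notation and state what is quoted. Section 4 contains the
combinatorics, and Section 5 the determinant argument and the main theorem.

\section{Graded representation theory}

For a finite dimensional graded vector space $M=\bigoplus_d M_d$ put
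$\dim_tM=\sum_d(\dim M_d)t^d$. If $M$ is a module over a graded algebra and $L$ is
a graded simple module, put $[M:L]_t=\sum_d[M:L\langle d\rangle]t^d$, where
$\langle d\rangle$ raises degrees by $d$.

We use the following facts about a graded cellular algebra over a field, with
anti-involution $*$; see \cite[Section 2]{HM1}. Each cell module $\Delta(\mu)$ has
a symmetric bilinear form of degree zero with
$\langle a\xi,\eta\rangle=\langle\xi,a^*\eta\rangle$. Let $L(\mu)$ be the quotient
by its radical. The non-zero $L(\mu)$ are all the graded simple modules up to
shift, and all the simple modules when the grading is forgotten. Multiplication by
a homogeneous idempotent $e$ is exact, so
\begin{equation}\label{exact}
\dim_t e\Delta(\mu)=\sum_\nu[\Delta(\mu):L(\nu)]_t\,\dim_t eL(\nu).
\end{equation}

\begin{lem}\label{upper}
Let $e=e^*$ be a homogeneous idempotent. If $e\Delta(\mu)$ is zero in negative
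degrees, then $eL(\mu)$ is a quotient of the degree zero part of $e\Delta(\mu)$.
\end{lem}
\begin{proof}
If $\xi\in e\Delta(\mu)$ has positive degree, then
$\langle\xi,\Delta(\mu)\rangle=\langle\xi,e\Delta(\mu)\rangle=0$.
\end{proof}

\section{The blob algebra}

Fix $n\geq1$, a primitive $l$-th root of unity $q\in\C$ with $l$ odd, and an
integer $m$ with $1<m<l-1$. These are the hypotheses of \cite{P}. Write
$[x]=(q^x-q^{-x})/(q-q^{-1})$.

\begin{defi}\label{blob}
The $\C$-algebra $b_n$ has generators $U_0,\dots,U_{n-1}$ and relations
\begin{gather*}
U_r^2=-[2]U_r,\qquad U_rU_sU_r=U_r\qquad(r,s\geq1,\ |r-s|=1),\\
U_0^2=-[m]U_0,\qquad U_1U_0U_1=[m+1]U_1,\qquad U_rU_s=U_sU_r\quad(|r-s|>1).
\end{gather*}
\end{defi}

It is a quotient of the Hecke algebra of type $B$, from which it inherits the
commuting Jucys-Murphy elements
\[
X_1=q^{-m}-(q-q^{-1})U_0,\qquad X_{r+1}=(U_r+q)X_r(U_r+q).
\]
(The substitution $U_0\mapsto-[m]-U_0$ gives the other usual normalization, with
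$[m-1]$ in place of $[m+1]$ and $X_1=q^m+(q-q^{-1})U_0$.)

\medskip
A \emph{walk} is a sequence of integers $\ft=(\ft_0,\dots,\ft_n)$ with $\ft_0=m$
and $\ft_r=\ft_{r-1}\pm1$. Its endpoint lies in the set of \emph{weights}
$\Lambda=\{m-n,m-n+2,\dots,m+n\}$. We call its $i$-th increasing step $\alpha_i$
and its $j$-th decreasing step $\beta_j$. In the language of \cite{P,PR}, the
weight $m+a-b$ is the bipartition $((a),(b))$, the $\alpha_i$ and $\beta_j$ are the
nodes of its two components, and walks are standard bitableaux. Our weights are
those of \cite{P} shifted by $m$.

Fix $k\in I=\Z/l\Z$ with $2k=m$. The \emph{residue} of $\alpha_i$ is $k+i-1$, and
that of $\beta_j$ is $-k+j-1$. So each walk has a residue sequence in $I^n$. For
$\mu\in\Lambda$ let $\ft^\mu$ be the walk ending at $\mu$ in which
\begin{equation}\label{initial}
\alpha_i\text{ precedes }\beta_j\iff i<j,
\end{equation}
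and let $\bi^\mu$ be its residue sequence. This walk oscillates between $m$ and
$m-1$ and then goes straight to $\mu$. If $\ft$ ends at $\mu$, let
$d(\ft)\in\mathfrak S_n$ send the position of each step in $\ft^\mu$ to its
position in $\ft$.

The multiples of $l$ are called \emph{walls}. Let $\chi(x)$ be $1$ if $x$ is a wall
and $0$ otherwise, and put
\[
\omega(x)=\chi(x-1)-2\chi(x)+\chi(x+1).
\]
The next theorem is the part of the construction in \cite{PR} that we need.

\begin{teo}[{\cite{PR}, using \cite{BK}}]\label{cellular}
The algebra $b_n$ is graded cellular, with cell modules indexed by $\Lambda$. It
has $*$-invariant elements $e(\bi)$, $\bi\in I^n$, and $\psi_1,\dots,\psi_{n-1}$
with the following properties.
\begin{itemize}
\item[\rm(a)] The idempotent $e(\bi)$ has degree zero. On a finite dimensional
module it is the projection onto the simultaneous generalized eigenspace of
$X_1,\dots,X_n$ for the eigenvalues $q^{2i_1},\dots,q^{2i_n}$.
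\item[\rm(b)] We have $\psi_re(\bi)=e(s_r\bi)\psi_r$, where $s_r=(r,r+1)$, and this
element has degree $\omega(i_r-i_{r+1})$.
\item[\rm(c)] The cellular basis consists of the elements
$\psi_{d(\fs)}e(\bi^\mu)\psi_{d(\ft)}^*$, for walks $\fs,\ft$ ending at
$\mu\in\Lambda$. Here $\psi_w$ is the product of the $\psi_r$ along a reduced
expression for $w$. The degree function is
$\deg\ft=\deg\psi_{d(\ft)}e(\bi^\mu)$.
\end{itemize}
\end{teo}

Put $e_\la=e(\bi^\la)$, and call a walk with residue sequence $\bi^\la$ a
\emph{$\la$-walk}. By (b) and (c), the $\la$-walks ending at $\mu$ index a
homogeneous basis of $e_\la\Delta(\mu)$. We define a $\Lambda\times\Lambda$ matrix
$A=A(t)$ by
\[
A_{\mu\la}=\dim_te_\la\Delta(\mu)
=\sum_{\text{$\la$-walks $\ft$ ending at $\mu$}}t^{\deg\ft}.
\]
The idempotent $e_\mu$ is itself a cellular basis element. So the basis vector of
$\Delta(\mu)$ indexed by $\ft^\mu$ pairs to $1$ with itself, and
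\begin{equation}\label{nonzero}
e_\mu L(\mu)\neq0\qquad\text{for all }\mu\in\Lambda.
\end{equation}

\section{Degree function}

In this section we compute $A$. An \emph{inversion} of a walk $\ft$ ending at $\mu$
is a pair $(\alpha_i,\beta_j)$ that occurs in opposite orders in $\ft$ and
$\ft^\mu$. A reduced expression for $d(\ft)$ interchanges each such pair once, and
no other pair. The residues of $\alpha_i$ and $\beta_j$ differ by $m+i-j$, so
Theorem~\ref{cellular} gives
\begin{equation}\label{inversions}
\deg\ft=\sum_{\text{inversions }(\alpha_i,\beta_j)}\omega(m+i-j).
\end{equation}
A step from $x$ to $y$ is \emph{inward} if $|y-m|<|x-m|$, and \emph{outward}
otherwise.

\begin{lem}\label{degree}
The degree of a walk is the sum of $\chi(x)-\chi(y)$ over its inward steps
$x\to y$.
\end{lem}
\begin{proof}
Assign each inversion to the later of its two steps. Suppose that after $a$
increasing and $b$ decreasing steps the walk is at $x=m+a-b$. If the next step is
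$\beta_{b+1}$, then by (\ref{initial}) it is inverted with the earlier steps
$\alpha_i$ for $b<i\leq a$, and contributes $\sum_{m\leq z<x}\omega(z)$. If it is
$\alpha_{a+1}$, it is inverted with the earlier steps $\beta_j$ for $a+1<j\leq b$,
and contributes $\sum_{x<z<m}\omega(z)$. For an outward step the sum is empty. For
an inward step $x\to y$ it telescopes to $\chi(x)-\chi(y)$, since
$\chi(m)=\chi(m-1)=0$.
\end{proof}

\begin{lem}\label{walks}
If $0<\la<l$, the only $\la$-walk is $\ft^\la$. Otherwise, suppose that $\ft^\la$
has $Nl+\rho$ steps left when it first meets a wall, where $0\leq\rho<l$. Then the
$\la$-walks are the walks that follow $\ft^\la$ to this wall, make $N$ straight
\emph{runs} from a wall to an adjacent wall, and finish with a straight \emph{tail}
of $\rho$ steps. The degree of such a walk is the number of its runs between $0$
and $l$, plus one if $\rho>0$ and the tail starts inward.
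\end{lem}
\begin{proof}
At $x=m+a-b$ as above, the two possible next steps have residues $k+a$ and $-k+b$.
These agree exactly when $x$ is a wall. So a $\la$-walk follows $\ft^\la$ until the
latter meets a wall, which never happens if $0<\la<l$. From then on each entry of
$\bi^\la$ exceeds the previous one by $1$. Keeping the same direction always
produces this residue, and hence turning produces it exactly at the walls.

Now apply Lemma~\ref{degree}. The initial part contributes $0$. A run between $0$
and $l$ starts inward and ends outward, and contributes $1$. Any other run is
entirely inward or entirely outward, and contributes $0$. In the tail only the
first step can contribute.
\end{proof}

The \emph{height} $h(x)$ of an integer $x$ is the number of walls strictly between
$m$ and $x$. Define a partial order by $\mu\trianglelefteq\la$ if either $\mu=\la$,
or $\mu\equiv\pm\la\pmod{2l}$ and $h(\mu)<h(\la)$. Let $P$ be the
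$\Lambda\times\Lambda$ matrix with
\[
P_{\mu\la}=t^{h(\la)-h(\mu)}\ \text{ if }\mu\trianglelefteq\la,
\qquad P_{\mu\la}=0\ \text{ otherwise.}
\]
Put $o(\mu)=0$ if $\mu>0$, and $o(\mu)=l$ if $\mu\leq0$. A walk ending at $\mu$ is
\emph{admissible} if it never visits the wall $o(\mu)$. As $m-1$, $m$ and $\mu$ lie
strictly on one side of this wall, $\ft^\mu$ is admissible.

\begin{teo}\label{factor}
Let $\la,\mu\in\Lambda$.
\begin{itemize}
\item[\rm(a)] We have $A(t)=P\,A(0)$.
\item[\rm(b)] We have $A_{\la\la}=1$, and $A_{\mu\la}\neq0$ if and only if
$\mu\trianglelefteq\la$.
\item[\rm(c)] If $A_{\mu\la}(0)\neq0$, then a $\la$-walk ending at $\mu$ has degree
zero if and only if it is admissible.
\end{itemize}
\end{teo}
\begin{proof}
We work in the column $\la$. If $0<\la<l$ then
$A_{\mu\la}=P_{\mu\la}=\delta_{\mu\la}$ and all is clear. Otherwise we use the
notation of Lemma~\ref{walks}.

The walls of height $j$ are $-jl$ and $(j+1)l$. The runs of a $\la$-walk are
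determined by the heights $0=h_0,h_1,\dots,h_N$ of the successive walls visited.
These form an arbitrary sequence of non-negative integers starting at $0$ in which
each move is by $\pm1$ or is a \emph{flat} move $0\to0$. The flat moves are the
runs between $0$ and $l$. Let $p_j$ count the sequences that end at $j$ and have no
flat move. Thus $p_N=1$, and $p_j=0$ for $j>N$.

The number of sequences that end at $j$ and have $d$ flat moves is $p_{j+d}$.
Indeed, replacing every flat move by a move $+1$ is a bijection. Its inverse
flattens the last move from $i$ to $i+1$, for each $0\leq i<d$.

Each run moves by $\pm l$, so the last walls of all $\la$-walks lie in one class
modulo $2l$. This class contains exactly one wall $c_j$ of each height $j\geq0$.
If $\rho>0$, let $c_j^+$ and $c_j^-$ be the ends of the tails that leave $c_j$
outward and inward. Their heights are $j+1$ and $j$. If $\rho=0$, put $c_j^+=c_j$
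and omit $c_j^-$. In both cases these points list the integers congruent to
$\pm\la$ modulo $2l$ without repetition, and $\la=c_N^+$. By Lemma~\ref{walks},
\begin{equation}\label{columns}
A_{c_j^+,\la}=\sum_{i\geq j}p_i\,t^{i-j},\qquad
A_{c_j^-,\la}=\sum_{i\geq j}p_i\,t^{i-j+1},
\end{equation}
and the rest of the column is zero. In other words,
$A_{\mu\la}=\sum_{i\leq N}P_{\mu,c_i^+}\,p_i$ for all $\mu$. At $t=0$ the column has
the entry $p_i$ in row $c_i^+$ and zeros elsewhere. This proves (a) and (b).

In (c) we must have $\mu=c_j^+$ for some $j$, so the degree is the number of runs
between $0$ and $l$. A walk with such a run visits $o(\mu)$. Conversely, since
$\mu\leq0$ or $\mu\geq l$, a $\la$-walk needs such a run to get from $o(\mu)$ to
$\mu$.
\end{proof}

\begin{exa}
Take $l=5$, $m=2$, $n=16$ and $\la=-14$. Then $N=2$, $\rho=4$ and
$(p_0,p_1,p_2)=(1,0,1)$. For $\mu=-14,14,-6,6,-4,4$ the entries $A_{\mu\la}$ are
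$1,\ t,\ t,\ t^2,\ t^2+1,\ t^3+t$. This is the sum of the columns $-14$ and $-4$ of
$P$.
\end{exa}

\section{Graded decomposition numbers}

In view of (\ref{exact}) and Theorem~\ref{factor}(a), what remains to be shown is
that $\dim_te_\la L(\mu)=A_{\mu\la}(0)$. We fix $\mu\in\Lambda$ and write
$o=o(\mu)$.

\subsection{An action on admissible walks.}

Let $\OO=\C[[\pi]]$, with field of fractions $K$ and valuation $\ord$. Put
\[
v=q+\pi^2,\qquad \{x\}=\frac{v^{x-o}-v^{o-x}}{v-v^{-1}}\in\OO\qquad(x\in\Z).
\]
Then $\{x\}\equiv[x]\pmod\pi$ and $\{o\}=0$. For $x\neq o$, the expansion
\[
v^{2(x-o)}-1=(q^{2x}-1)+2(x-o)q^{2x-1}\pi^2+\cdots
\]
shows that $\ord\{x\}=2\chi(x)$. This is where characteristic zero is needed. So we
can choose square roots $\sigma(x)\in\OO$ of the $\{x\}$, and
\begin{equation}\label{order}
\sigma(o)=0,\qquad\ord\sigma(x)=\chi(x)\quad(x\neq o).
\end{equation}

Let $V$ be the $K$-vector space with basis the admissible walks ending at $\mu$.
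Give it the symmetric bilinear form $(\ ,\ )$ for which this basis is orthonormal.
Write $\ft[r,y]$ for the sequence obtained from $\ft$ by changing $\ft_r$ to $y$.
For $1\leq r<n$ define
\begin{equation}\label{action}
U_r\ft=-\frac{\sigma(\ft_r)}{\{x\}}\sum_{y=x\pm1}\sigma(y)\,\ft[r,y]
\qquad\text{if }\ft_{r-1}=\ft_{r+1}=x,
\end{equation}
and $U_r\ft=0$ if $\ft_{r-1}\neq\ft_{r+1}$. A term that is not admissible has
coefficient $\sigma(o)=0$ and is omitted. Define also $U_0\ft=-\{m\}\ft$ if
$\ft_1=m+1$, and $U_0\ft=0$ otherwise. All these operators are symmetric. Lift the
Jucys-Murphy elements to $V$ by
\[
X_1=v^{o-m}-(v-v^{-1})U_0,\qquad X_{r+1}=(U_r+v)X_r(U_r+v).
\]

\begin{lem}\label{relations}
These operators have the following properties.
\begin{itemize}
\item[\rm(a)] The relations of Definition~\ref{blob} hold with $v+v^{-1}$, $\{m\}$,
$\{m+1\}$ in place of $[2]$, $[m]$, $[m+1]$.
\item[\rm(b)] If $\ft_r=\ft_{r-1}\pm1$, then
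$X_r\ft=v^{\,r-1\pm(\ft_{r-1}-o)}\,\ft$. Modulo $\pi$ this eigenvalue is $q^{2i}$,
where $i$ is the residue of the $r$-th step of $\ft$.
\end{itemize}
\end{lem}
\begin{proof}
(a) The commutation relations and the relation for $U_0^2$ are clear. Let $\eta$ be
the sum $\sum_y\sigma(y)\ft[r,y]$ in (\ref{action}). Such vectors span the image of
$U_r$. Since $\{x+1\}+\{x-1\}=(v+v^{-1})\{x\}$, we have $U_r\eta=-(v+v^{-1})\eta$.

Let $s=r\pm1$ with $1\leq s<n$, and put $y=\ft_{r\pm2}$ with the same sign. The
only term of $\eta$ not killed by $U_s$ is $\sigma(y)\ft[r,y]$. The only term of
$U_s\ft[r,y]$ not killed by $U_r$ is $-\frac{\{x\}}{\{y\}}\ft[r,y]$. Hence
\[
U_rU_s\eta=\sigma(y)\cdot\frac{\{x\}}{\{y\}}\cdot\frac{\sigma(y)}{\{x\}}\,\eta=\eta.
\]
For $r=1$ we have $x=m$, and
$U_1U_0\eta=-\{m\}\sigma(m+1)U_1\ft[1,m+1]=\{m+1\}\eta$.

(b) The formula holds for $r=1$. Assume it for $r$. If steps $r$ and $r+1$ of $\ft$
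have the same direction, then $U_r\ft=0$ and $X_{r+1}\ft=v^2X_r\ft$, as required.
Otherwise let $x=\ft_{r-1}=\ft_{r+1}$, $u=v^{x-o}$ and
$\tau=\sigma(x+1)\sigma(x-1)$, so that $\tau^2+1=\{x\}^2$. On the span of
$\ft[r,x+1]$ and $\ft[r,x-1]$ we have
\[
U_r+v=\frac1{\{x\}}\begin{pmatrix}-u^{-1}&-\tau\\-\tau&u\end{pmatrix},\qquad
X_r=v^{r-1}\begin{pmatrix}u&0\\0&u^{-1}\end{pmatrix}.
\]
(If one of the two walks is not admissible, then $\tau=0$ and we delete its row and
column.) Multiplying gives $X_{r+1}=v^{r-1}\operatorname{diag}(u^{-1},u)$, as
required. Finally, if $r-1=a+b$ and $\ft_{r-1}=m+a-b$, the exponent in (b) is
congruent modulo $l$ to $2(k+a)$ or $2(-k+b)$, according to the sign.
\end{proof}

Let $B$ be the $\OO$-algebra of operators on $V$ generated by $U_0,\dots,U_{n-1}$.
It is closed under transposition $a\mapsto a^{\mathsf T}$, and $B/\pi B$ is a
quotient of $b_n$. It is also generated by $X_1$ and the $U_r+v$ with $r\geq1$. By
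the lemma these satisfy monic quadratic equations over $\OO$ and the braid
relations of type $B_n$, the relation of length four being $X_1X_2=X_2X_1$. So $B$
is a quotient of a Hecke algebra, and is finitely generated as an $\OO$-module.

Let $E(\bi)$ be the orthogonal projection of $V$ onto the span of the basis walks
with residue sequence $\bi$. We claim that $E(\bi)$ lies in $B$ and reduces to the
image of $e(\bi)$ in $B/\pi B$. Indeed, group the linear factors of the minimal
polynomial of $X_r$ by their reductions modulo $\pi$. The resulting products are
pairwise comaximal over $\OO$. By the Chinese remainder theorem, the projection onto
the walks whose $r$-th residue is $i_r$ is a polynomial in $X_r$ over $\OO$. The
product of these projections over $r$ is $E(\bi)$. The $E(\bi)$ are orthogonal
idempotents with sum $1$ that commute with the $X_r$, and $(X_r-q^{2i_r})E(\bi)$ is
nilpotent modulo $\pi B$. The claim follows from Theorem~\ref{cellular}(a). We write
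$E_\la=E(\bi^\la)$.

\subsection{The simple modules.}

Put $M=B\ft^\mu\subseteq V$ and $M'=\{\xi\in M\mid(\xi,M)\subseteq\pi\OO\}$.

\begin{lem}\label{simple}
We have $(M,M)\subseteq\OO$, and $M/M'\cong L(\mu)$ as ungraded $b_n$-modules.
\end{lem}
\begin{proof}
Since $A_{\mu\mu}=1$, we have $E_\mu\xi=(\xi,\ft^\mu)\ft^\mu$ for all $\xi\in V$.
So for $a\in B$ the scalar $(a\ft^\mu,\ft^\mu)$ is an eigenvalue of $E_\mu a\in B$.
It is therefore integral over $\OO$, and lies in $\OO$. As $B$ is closed under
transposition, $(M,M)\subseteq\OO$.

It follows that $S=M/M'$ is killed by $\pi$, so it is a finite dimensional
$b_n$-module. Also $e_\mu S\neq0$, because $(\ft^\mu,\ft^\mu)=1$. If
$\xi\in M\setminus M'$, then $(\xi,a\ft^\mu)$ is a unit for some $a\in B$, and
$E_\mu a^{\mathsf T}\xi=(\xi,a\ft^\mu)\ft^\mu$ generates $M$. Hence $S$ is simple,
say $S\cong L(\nu)$.

From $e_\mu L(\nu)\neq0$ we get $A_{\nu\mu}\neq0$. By (\ref{nonzero}) we have
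$e_\nu S\neq0$, so $E_\nu V\neq0$ and $A_{\mu\nu}\neq0$. Theorem~\ref{factor}(b)
now gives $\nu=\mu$.
\end{proof}

\begin{lem}\label{triangular}
For each admissible walk $\ft$ ending at $\mu$, the module $M$ contains a vector
\[
\xi_\ft=\gamma_\ft\,\ft+(\text{a $K$-linear combination of walks with fewer
inversions than }\ft)
\]
with $\ord\gamma_\ft=\deg\ft$.
\end{lem}
\begin{proof}
We use induction on the number of inversions, starting with
$\xi_{\ft^\mu}=\ft^\mu$. If $\ft\neq\ft^\mu$, then some consecutive steps $r$ and
$r+1$ form an inversion $(\alpha_i,\beta_j)$. We have $\ft_{r-1}=\ft_{r+1}=x$, where
$x=m+i-j$. Interchanging these steps gives a walk $\fs$ with one inversion fewer,
and $\deg\ft=\deg\fs+\omega(x)$ by (\ref{inversions}). By (\ref{initial}),
$\fs_r=x-1$ if $x\geq m$, and $\fs_r=x+1$ if $x<m$. So $\fs_r$ equals $m-1$ or lies
in the closed interval between $m$ and $x$, and $\fs$ is admissible.

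Put $\xi_\ft=U_r\xi_\fs$. Since $U_r$ adds at most one inversion to any walk, this
vector has the required form, with
\[
\gamma_\ft=-\frac{\sigma(x-1)\sigma(x+1)}{\sigma(x)^2}\,\gamma_\fs.
\]
By (\ref{order}), the fraction has valuation $\omega(x)$.
\end{proof}

\begin{teo}\label{dimension}
For all $\la,\mu\in\Lambda$ we have $\dim_te_\la L(\mu)=A_{\mu\la}(0)$.
\end{teo}
\begin{proof}
By Lemmas \ref{upper} and \ref{walks}, $e_\la L(\mu)$ is concentrated in degree zero
and has dimension at most $A_{\mu\la}(0)$. So we may assume that
$A_{\mu\la}(0)\neq0$.

The admissible $\la$-walks $\ft$ ending at $\mu$ form an orthonormal basis of
$E_\la V$. By Theorem~\ref{factor}(c) there are $A_{\mu\la}(0)$ of them, all of
degree zero. By Lemma~\ref{triangular}, the matrix $C$ whose columns express the
vectors $E_\la\xi_\ft\in E_\la M$ in this basis is triangular, and its diagonal
entries are units of $\OO$. The Gram matrix $C^{\mathsf T}C$ of these vectors has
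entries in $\OO$ by Lemma~\ref{simple}, and its determinant $(\det C)^2$ is a unit.
It is therefore invertible modulo $\pi$. Hence the vectors have linearly independent
images in $e_\la(M/M')\cong e_\la L(\mu)$.
\end{proof}

\begin{teo}[Plaza]\label{main}
For all $\la,\mu\in\Lambda$,
\[
[\Delta(\mu):L(\la)]_t=
\begin{cases}
t^{h(\la)-h(\mu)}&\text{if }\mu\trianglelefteq\la,\\
0&\text{otherwise.}
\end{cases}
\]
\end{teo}
\begin{proof}
Let $D$ be the matrix with entries $D_{\mu\la}=[\Delta(\mu):L(\la)]_t$. By
(\ref{exact}) and Theorem~\ref{dimension}, $A(t)=D\,A(0)$. By Theorem~\ref{factor},
$A(t)=P\,A(0)$ and $A(0)$ is unitriangular. Hence $D=P$.
\end{proof}

\begin{rem}
By Theorem~\ref{factor}(b), the set called $M_n(\la)$ in \cite{P} is
$\{\mu\mid\mu\trianglelefteq\la\}$. It is listed there as $\la_1=\la,\la_2,\dots$ by
taking elements alternately from its two ends. If $\la$ is not a wall, then
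$h(\la)-h(\la_r)=\lfloor r/2\rfloor$. So $[\Delta(\la_r):L(\la)]_t$ equals
$t^{2j}$, $t^{2j+1}$, $t^{2j+1}$, $t^{2j+2}$ for $r=4j+1$, $4j+2$, $4j+3$, $4j+4$.
If $\la$ is a wall, then $h(\la)-h(\la_r)=r-1$ and
$[\Delta(\la_r):L(\la)]_t=t^{r-1}$. These are the formulas of
\cite[Sections 5.1 and 5.2]{P}. They hold over any field of characteristic zero
containing $q$, because the graded cellular structure is defined over
$\mathbb Q(q)$ and forming the radical of a bilinear form commutes with field
extension.
\end{rem}

\end{document}
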